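# A short proof of the dominating tree packing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Censor-Hillel, Ghaffari and Kuhn proved that in a graph of vertex connectivity $k$, a fractional dominating tree packing of size $\Omega(k/\log n)$ can be found in $\tilde O(\min\{D+\sqrt n,\,n/k\})$ distributed rounds, or in $\tilde O(m)$ sequential time. We give a short, self-contained proof with the same guarantees. Its core uses one vertex separator and linearity of expectation.

## 1. Introduction

Let $G=(V,E)$ be a connected simple graph with $n\ge2$ vertices, $m$ edges, diameter $D$, minimum degree $\delta$ and vertex connectivity $k$. Thus $k\le\delta$, and every vertex set whose removal disconnects $G$ has at least $k$ elements.

A vertex set is *dominating* if every vertex lies in it or has a neighbour in it. A *dominating tree* is a subtree of $G$ whose vertex set is dominating. A *fractional packing* gives such trees nonnegative weights, with total weight at most $1$ at each vertex. Its *size* is the sum of all the weights.

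In the V-CONGEST model, vertices have distinct $O(\log n)$-bit identifiers. In each synchronous round, each vertex sends one $O(\log n)$-bit message, the same to all its neighbours.

We prove the main result of [2], stated there as Theorems 1.1 and 1.2.

> **Theorem.** There is a randomized algorithm that, without knowing $k$, finds with high probability a list of more than $k/2$ dominating trees such that every vertex lies in $O(\log n)$ of them. Each tree has $O(n\log n/k)$ vertices, and hence diameter $\tilde O(n/k)$. With equal weights, the trees form a fractional packing of size $\Omega(k/\log n)$. The algorithm can be implemented
>
> 1. in $\tilde O(\min\{D+\sqrt n,\ n/k\})$ rounds of V-CONGEST, each vertex learning the index, the weight and its own incident edges for every tree that contains it;
> 2. in $\tilde O(m)$ sequential time.

The separate results of [2] on spanning trees and on lower bounds are not treated here.

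### Previous work

Censor-Hillel, Ghaffari and Kuhn [1] proved that packings of size $\Omega(k/\log n)$ exist and that this bound is tight. Ene, Korula and Vakilian [3] gave another polynomial-time construction, using the integrality gap of node-weighted Steiner tree and the Carr–Vempala decomposition theorem. Neither construction has the running times above.

To our knowledge, the argument of [2] is the only previous proof of the full theorem. Wolf [5] corrected a minor flaw in its merging lemma. The variant of Fuchs and Wolf [4] builds on that lemma and has an extra $k\Delta\log^2 n$ term in its round bound, where $\Delta$ is the maximum degree.

A related theorem on connectivity under vertex sampling [6] recently received a simpler proof [7]. It needs sampling probability $\Omega(\sqrt{\log n/k})$, whereas the trees here have density $O(\log n/k)$.

### What is new

The contribution is the proof. We keep the plan of [1, 2]: start with random dominating sets, then reduce their total number of components geometrically. As in [2], a maximal matching decides which set each vertex helps.

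The difficulty is to show that the matching is large, since all the sets compete for the same vertices. We reveal the randomness one set at a time and charge every vertex lost to this competition to a merger already gained. This argument, together with a simpler algorithm, gives the following replacements.

| In [2] | Here |
|---|---|
| A layered virtual graph, three vertex types, and a bridging graph defined by three conditions | One rule, applied in $G$ itself |
| Menger's theorem, short and long connector paths, fast and slow components (Lemmas 4.3–4.4) | One separator (Lemma 1) |
| A thinned bridging graph and a special tail estimate for correlated events (Lemma 4.5) | Linearity of expectation (Lemma 2) |
| A randomized tester for guesses of $k$ (Appendix E) | Counting components |

Section 4 uses standard distributed techniques, with their short proofs included. We assume only a Chernoff bound and the basic operations on a breadth-first search (BFS) tree.

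### Conventions

Put $L=\lceil c\ln n\rceil$ for a large constant $c$. We assume $n\ge L$; otherwise $n$ is bounded and $n$ copies of a spanning tree suffice.

The Chernoff bound we use says that a sum of independent $0/1$ variables with mean at most $\mu$ exceeds $2\mu$ with probability at most $e^{-\mu/3}$.

There will be $n^{O(1)}$ bad events, each of probability at most $n^{3}e^{-L/12}$. A suitable $c$ therefore makes the total failure probability smaller than any prescribed inverse polynomial. This is what "with high probability" (w.h.p.) means below.

## 2. The algorithm

Fix an integer $t$ with $1\le t\le\delta$. Vertices start uncoloured and collect colours from $\{1,\dots,t\}$. A vertex may have several colours and never loses one. The vertices of colour $i$ form the *class* $S_i$. The components of $G[S_i]$ are the *blocks* of colour $i$. Blocks of different colours always count as different blocks.

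A vertex *sees* a block if it lies in it or has a neighbour in it. It is a *link* of a block $C$ if it sees both $C$ and another block of the same colour.

To *sprinkle* is to give each colour to each vertex independently with probability $1/t$.

> **Pack$(t)$**
>
> 1. Sprinkle $L$ times.
> 2. Repeat the following *phase* $L$ times.
>    - (a) Sprinkle once.
>    - (b) Take any maximal matching in the bipartite graph that joins each current block to its links. Give each matched vertex the colour of its block.

Step (b) uses one matching for all colours together, so it gives each vertex at most one new colour.

## 3. Analysis

Suppose that vertices are added to a dominating class. Then every new block contains an old block. Call an old block *merged* if it ends up in the same new block as another old block. A new block containing $j\ge2$ old blocks lowers the number of blocks by $j-1\ge j/2$. Hence

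$$\text{if $q$ blocks are merged, the number of blocks falls by at least $q/2$.}\tag{1}$$

In step (b), every matched block is merged.

Let $P(C)$ be the set of vertices that see the block $C$ and no other block of its colour. Then $C\subseteq P(C)$, and the sets $P(C)$ for the blocks of one colour are pairwise disjoint.

**Lemma 1.** *Let $C$ be a block of a dominating class that has at least two blocks. Let $U\subseteq V$ and put*
$$A=C\cup\bigl(P(C)\setminus U\bigr).$$
*Call a vertex an* exit *of $C$ if it has a neighbour in $A$ and sees a block of this class other than $C$. Then $C$ has at least $k-|P(C)\cap U|$ exits.*

*Proof.* Let $B$ be the set of vertices outside $A$ that have a neighbour in $A$. No vertex of $A$ sees another block of the class, so those blocks are disjoint from $A\cup B$. Thus $B$ separates them from $A$, and $|B|\ge k$.

A vertex of $B\cap P(C)$ lies in $U$, because it is not in $A$. A vertex of $B\setminus P(C)$ sees a block of the class other than $C$, because the class is dominating. So it is an exit. ∎

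When all classes are dominating, define the *excess* to be the total number of blocks minus $t$. It is a nonnegative integer, and it is zero exactly when every class is connected.

**Lemma 2.** *Let $t\le k$. Suppose a phase starts from a fixed colouring in which all classes are dominating and the excess is $X$. However the maximal matching is chosen, the excess $X'$ after the phase satisfies $\mathbb E X'\le\frac{11}{12}X$.*

*Proof.* Call the blocks at the start of the phase *old*. The sets $P(C)$ and the exits will always refer to the old blocks. For an old block $C$, let $C^+$ be the block of the same colour that contains it after step (a).

We reveal the coins of step (a) one colour at a time. Along the way, for the analysis only, we build a matching in the bipartite graph of step (b), breaking ties by a fixed rule. Colours with only one old block are skipped.

*Building the matching.* Consider a colour $i$ with $N_i\ge2$ old blocks. Let $U_i$ be the set of vertices we matched while treating earlier colours. Define the exits of these $N_i$ blocks using $U=U_i$, and then reveal the coins of colour $i$. Call such a block *lucky* if one of its exits is sprinkled with colour $i$.

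Suppose that $C$ is lucky but is not merged in step (a). Take an exit $v$ that received colour $i$, and a neighbour $u\in C\cup(P(C)\setminus U_i)$ of $v$. Since $v$ sees another old block of colour $i$ and $C$ is not merged, $v$ now lies in a block of colour $i$ other than $C^+$. It follows that $u\notin C$. So $u\in P(C)\setminus U_i$, and $u$ is a link of $C^+$. Match $u$ to $C^+$.

Doing this for all such $C$ preserves a matching: the blocks $C^+$ are distinct, the sets $P(C)$ are disjoint, and no vertex of $U_i$ is reused.

*Lucky blocks give progress.* Let $Y$ be the total number of lucky blocks, and let $a$ of them be merged in step (a). Our matching has $Y-a$ edges. Each of them shares an endpoint with an edge of the algorithm's maximal matching, which therefore has at least $(Y-a)/2$ edges. Applying (1) to steps (a) and (b) gives

$$X-X'\ \ge\ \frac a2+\frac{Y-a}4\ \ge\ \frac Y4.\tag{2}$$

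*Many blocks are lucky.* Condition on the coins of the colours before $i$. This fixes $U_i$ and does not affect the coins of colour $i$. By Lemma 1 and $t\le k$, an old block $C$ of colour $i$ has at least $tx$ exits, where
$$x=1-\frac{|P(C)\cap U_i|}{t}\le1.$$
So $C$ is lucky with probability at least $x/2$. This is trivial if $x\le0$, and otherwise follows from $1-(1-1/t)^{tx}\ge1-e^{-x}\ge x/2$.

The sets $P(C)$ are disjoint, so the conditional expected number of lucky blocks of colour $i$ is at least $\frac12(N_i-|U_i|/t)$. Also, $|U_i|\le Y$ in every outcome. Take expectations and sum over the at most $t$ colours with $N_i\ge2$:

$$\mathbb EY\ \ge\ \frac12\sum_{i:\,N_i\ge2}\Bigl(N_i-\frac{\mathbb EY}{t}\Bigr)\ \ge\ \frac{X-\mathbb EY}{2}.$$

Thus $\mathbb EY\ge X/3$, and (2) finishes the proof. ∎

**Proposition 3.** *For $1\le t\le\delta$, the following hold w.h.p. in Pack$(t)$.*

- *(i) All classes are dominating after Step 1.*
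- *(ii) Each vertex gets at most $5L$ colours, and each class gets at most $s:=\lceil12Ln/t\rceil$ vertices.*
- *(iii) If $t\le k$, all classes are connected at the end.*

*Proof.* (i) A vertex has at least $t$ neighbours. The probability that none of them receives a given colour in Step 1 is at most $(1-1/t)^{tL}\le e^{-L}$.

(ii) By the Chernoff bound, the $2L$ sprinklings give each vertex at most $4L$ colours and each class at most $4Ln/t$ vertices. The matchings give each vertex at most $L$ further colours. A class has at most $4Ln/t$ blocks after Step 1. By (i) and (1), at most $8Ln/t$ of its blocks are matched over all phases, and each adds one vertex.

(iii) Condition on an outcome of Step 1 satisfying (i). The excess is then at most $n^2$. By Lemma 2, the expected final excess is at most $n^2(11/12)^L\le n^2e^{-L/12}$. This also bounds the probability that the final excess is nonzero. ∎

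Taking $t=k$ and a spanning tree of each class already proves that the packing exists.

## 4. Implementation

### 4.1 Unknown connectivity

Run Pack$(t)$ afresh for the powers of two $t\le\delta$, in decreasing order. Stop at the first run that ends with exactly $t$ blocks, and output a spanning tree of each block with weight $1/(5L)$.

W.h.p., Proposition 3 holds for all these runs. By (i), having exactly $t$ blocks means that every class is a connected dominating set. By (iii), we stop no later than at the largest power of two not exceeding $k$. So there are $O(\log n)$ runs, and each has $t>k/2$. By (ii), the output is a fractional packing with all the properties in the Theorem.

It remains to bound the cost of one run, for which we may assume (ii).

### 4.2 Sequential time

Since $nt\le n\delta\le2m$, a sprinkling takes $O(m)$ time, and we can afford tables indexed by pairs (vertex, colour).

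Scanning each vertex's adjacency list once for each of its colours takes $O(mL)$ time. One such scan, organized as a graph search, finds the blocks and their spanning trees. A second marks the pairs $(u,i)$ for which $u$ sees two blocks of colour $i$. A third runs through the pairs (block, link) and builds a maximal matching greedily.

A run therefore takes $O(mL^2)$ time, and the whole algorithm takes $O(m\log^3n)$ time.

### 4.3 Distributed rounds

Build a BFS tree of $G$ in $O(D)$ rounds. On it, a global sum or minimum takes $O(D)$ rounds, and any $q$ messages can be delivered to all vertices in $O(D+q)$ rounds by pipelining [12]. These operations work in V-CONGEST, since a vertex only sends one message to its parent or the same message to all its children.

In particular, all vertices learn $n$, $\delta$ and the depth of the tree. They can then allot a fixed number of rounds to each routine below.

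Sprinkling needs no communication. In an *exchange*, each vertex sends its neighbours $O(\log n)$ bits for each of its colours. An exchange takes $O(L)$ rounds. Put
$$\rho=\lceil\sqrt{nL}\,\rceil\ge L,\qquad r=\min\{s,\rho\}.$$

**Minima within fragments.** Suppose each class is partitioned into connected *fragments*, with distinct $O(\log n)$-bit names known to their members. Each vertex holds an $O(\log n)$-bit value, possibly $\infty$, for each of its fragments. We show that w.h.p. all members of all fragments can learn their fragment's minimum in $O(D+Lr)$ rounds. The method combines the usual split into local and global communication [9, 10] with random sampling as in [11].

For $r$ exchanges, each vertex passes on the smallest value it has heard within each of its fragments. Every exchange brings the true minimum to a new member, until all members have it. If $s\le\rho$, we are done.

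Otherwise, each vertex independently volunteers with probability $L/\rho$. Volunteers send their fragment names and current minima to the whole network over the BFS tree. Every vertex keeps the smallest value it has heard for each of its fragments.

In an unfinished fragment, at least $\rho$ members hold the true minimum. The probability that none of them volunteers is at most $e^{-L}$. The expected number of volunteers is $nL/\rho\le\rho$, so w.h.p. there are at most $2\rho$. Their $O(L\rho)$ messages take $O(D+Lr)$ rounds.

**Blocks and spanning trees.** We use Borůvka's method with coin flips. Initially each member $v$ of each class $S_i$ is a one-vertex fragment named $(i,v)$. Repeat the following $L$ times.

1. Each fragment tosses a fair coin. The vertex in its name makes the toss and spreads it by a minimum computation.
2. Vertices exchange fragment names and coins.
3. Each tails fragment finds its smallest edge, if any, to a heads fragment of the same colour. It attaches by this edge, informs the other endpoint, and adopts that fragment's name.

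Only tails fragments attach, each by one edge to a heads fragment, so all fragments remain trees. A fragment that is not a whole block has an adjacent fragment of its colour, and is therefore absorbed with probability at least $1/4$.

The number of fragments minus the number of blocks is initially at most $n^2$, and each repetition multiplies its expectation by at most $3/4$. So w.h.p. each block ends up as one fragment, with a name and a spanning tree.

**Maximal matching.** We use the proposal algorithm, and its analysis, of Anderson, Owicki, Saxe and Thacker [8]. After one exchange of block names, every vertex knows the blocks of which it is a link. Call a pair (block, link) *live* if both are unmatched. Repeat the following $L$ times.

1. Every vertex with a live pair picks one uniformly at random and proposes to that block, by sending the block's name and its own identifier to its neighbours.
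2. Every block that receives proposals accepts the smallest identifier, using a minimum computation. Its members announce the result in one exchange.

Fix a vertex $u$ with a live pair, and condition on the proposals of all other vertices. Let $\alpha$ be the fraction of $u$'s live pairs whose block receives one of those proposals. These blocks become matched. If $u$ proposes to any other block, then $u$ becomes matched.

So $u$ stays unmatched with probability at most $\alpha$, and in that case at most a fraction $1-\alpha$ of its live pairs survive. The expected surviving fraction is at most $\alpha(1-\alpha)\le1/4$. There are at most $n^3$ pairs initially. Hence w.h.p. none is live at the end, and the matching is maximal.

**Total cost.** A phase sprinkles, computes the blocks and computes a maximal matching. This takes $O(L)$ exchanges and minimum computations, each using fresh randomness. After the last phase we compute the blocks and their spanning trees once more. We count the blocks over the BFS tree, each being counted by the vertex in its name.

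Since $t>k/2$, one run takes
$$O\bigl(L^2(D+Lr)\bigr)=O\Bigl(D\log^2n+\min\Bigl\{\frac{n\log n}{k},\sqrt{n\log n}\Bigr\}\log^3n\Bigr)\tag{3}$$
rounds. Finally, $D\le3n/k$: the closed neighbourhoods of every third vertex on a shortest path are disjoint, and each has more than $k$ vertices. The $O(\log n)$ runs therefore take $\tilde O(\min\{D+\sqrt n,\,n/k\})$ rounds in total. This proves the Theorem. ∎

**Remark.** No logarithmic factors are lost. The bounds (3) and $O(m\log^2n)$ for one run are within those of [2, Theorems B.1 and C.1], and both proofs pay one more logarithmic factor for not knowing $k$.
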